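\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ind}{\operatorname{index}}
\newcommand{\R}{\mathbb R}

\begin{document}

\begin{center}
{\Large\bf Sharp index theorem for topological superconductors\\[1mm]
in arbitrary Yang-Mills-Higgs backgrounds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find the threshold up to which the index of a chirally symmetric Bogoliubov-de Gennes Hamiltonian (BdGH) is independent of the gauge field, in every dimension $d\ge2$. It is set by the local gap $W=|\phi|-\frac12\|D\hat\phi\|_1$, where $\hat\phi$ is the direction of the Higgs field and $\|\cdot\|_1$ is the trace norm. A bound $W\ge w(r)$ at large distances, with $w$ positive and nonincreasing, forces the index to equal the signed degree of $\hat\phi$ if and only if $\exp(-2\int_0^r w)$ is integrable. No spectral gap is needed, and nothing is assumed about the field strength or the gradient of $|\phi|$. Beyond the threshold the Higgs field does not constrain the index at all. For any Higgs field of asymptotically constant length there are pure gauge potentials, exceeding the threshold by arbitrarily little, for which the BdGH is Fredholm with any prescribed index.
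\end{abstract}

\section{Introduction}

Vortices and monopoles bind fermions at zero energy \cite{JRe,JRo}. In superconductors these bound states are Majorana modes \cite{FK}, and they are part of the topological classification of defects \cite{TK}. When the BdGH has a chiral symmetry, their number counted with chirality is an index. Callias \cite{Ca} and Weinberg \cite{We} identified it with a winding number of the order parameter.

Fujiwara and Fukui \cite{FF} computed this index in $d$ dimensions for a $d$ component Higgs field $\phi$ and a spin($d$) gauge field $A$. They found that all gauge field terms cancel and leave the degree of $\hat\phi=\phi/|\phi|$, up to sign. Their calculation assumes that $|\phi|$ tends to a nonzero constant and that $A$ and $\partial\phi$ are $O(1/r)$. This excludes a supercurrent that persists at large distances, disorder throughout the sample, and an order parameter that fades away.

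More general backgrounds are covered by the theory of Callias-type operators \cite{An,Bu,BrS,GW,SS,vD2}. There one squares the Hamiltonian and requires the mass squared to dominate the derivative of the mass. For the present model the requirement is
\begin{equation}\label{callias}
\liminf_{r\to\infty}\big(|\phi|^2-\|D\phi\|_1\big)>0 .
\end{equation}
An estimate of this type also underlies recent work on the spectral localizer \cite{vD3}. Continuous masses of sufficiently small variation are treated in Ref.~\cite{vD1}. Masses that degenerate at infinity are treated in Ref.~\cite{Ko}, provided the fields have asymptotic expansions. On the physical side, Pacholski et al.\ \cite{Pa} solved the problem of a planar vortex in a uniform superflow. Its zero mode stays bound until the Doppler shift reaches the pair potential, which happens at twice the flow allowed by (\ref{callias}).

In this paper we determine the optimal condition in arbitrary dimensions. We show that the index formula is governed by the local gap
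\begin{equation}\label{W}
W=|\phi|-\tfrac12\|D\hat\phi\|_1 .
\end{equation}
Compared with (\ref{callias}), the permitted size of $D\hat\phi$ is doubled and the gradient of $|\phi|$ drops out. Moreover $W$ may tend to zero, so that the BdGH need not be Fredholm, and we find exactly how fast it may do so. The proof applies to any gauge group and any matrix of Yukawa couplings.

We also prove a converse. Arbitrarily close above the threshold, a gauge field with zero field strength can change the index to any integer, while the Higgs field is held fixed. Ref.~\cite{SS} notes that the Callias formula can fail outside the semiclassical regime, citing an example with infinitely many components \cite{AM}. Here the failure occurs in the model of Ref.~\cite{FF} itself, and it sets in exactly where our condition ends.

Several of our tools are borrowed. We multiply the BdGH by $\hat\phi$ instead of squaring it, which gives a symmetric positive system in the sense of Friedrichs \cite{Fr}. The trace norm enters as in Brendle's boundary estimate for Dirac operators \cite{Br}. The decay bound is of Agmon type \cite{Ag}, and our cutting argument is modeled on relative index theory \cite{GL}. The converse uses the mechanism of the Kekul\'e vortex \cite{HCM} and a momentum space reduction of the kind used in Ref.~\cite{FLW}. Changes of bulk invariants caused by oscillating coefficients are also known in homogenization theory \cite{Bal}.

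Sect.~\ref{s2} introduces the model and states the results. In Sect.~\ref{s3} we control the zero modes by means of a current, and in Sect.~\ref{s4} we compute the index. Sect.~\ref{s5} constructs the gauge fields that change it. Configurations saturating our bounds are examined in Sect.~\ref{s6}, and Sect.~\ref{s7} contains a summary.

\section{Extended chiral symmetry and the local gap}\label{s2}

Let $d\ge2$. Let $\gamma^j$ and $\Gamma^a$ $(j,a=1,\dots,d)$ be mutually anticommuting hermitian matrices of size $2^d$ and square one. We consider
\begin{equation}\label{H}
H=-i\gamma^j(\partial_j+A_j)+\phi,\qquad
\phi=\Gamma^a\phi_a,\qquad A_j=\tfrac14\Gamma^a\Gamma^bA_{abj},
\end{equation}
with real fields $\phi_a$ and $A_{abj}=-A_{baj}$. A \emph{background} is any smooth pair $(A,\phi)$ on $\R^d$ with $\phi\ne0$ outside a ball. We impose no growth condition. We write $r=|x|$ and $\hat x=x/r$, and $\deg\hat\phi$ is the degree of $\hat\phi$ on a large sphere.

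The operator $H$ is essentially self-adjoint (see Lemma~\ref{lemT}). It anticommutes with the chiral matrix
\[
\gamma_*=(-i)^d\gamma^1\cdots\gamma^d\,\Gamma^1\cdots\Gamma^d .
\]
A \emph{zero mode} is a square integrable solution of $H\psi=0$. If there are $N_\pm<\infty$ independent zero modes with $\gamma_*=\pm1$, we put $\ind H=N_+-N_-$. We call $H$ Fredholm if zero is not in its essential spectrum.

Since $\hat\phi$ anticommutes with the $\gamma^j$, its anticommutator with $H$ is a matrix function:
\begin{equation}\label{Mphi}
\tfrac12\{\hat\phi,H\}=|\phi|-\tfrac i2\gamma^j\Gamma^aD_j\hat\phi_a,\qquad
D_j\hat\phi_a=\partial_j\hat\phi_a+A_{abj}\hat\phi_b .
\end{equation}
Let $s_1,\dots,s_d$ be the singular values of the matrix $(D_j\hat\phi_a)$, and put $\|D\hat\phi\|_1=\sum_ks_k$. Orthogonal transformations of the $\gamma^j$ and of the $\Gamma^a$ bring (\ref{Mphi}) to the form $|\phi|-\frac12\sum_ks_kP_k$, where $P_k=i\gamma^k\Gamma^k$ (no sum). The $P_k$ are commuting involutions. Every pattern of their signs occurs, because $\gamma^k$ reverses $P_k$ alone. Hence the local gap (\ref{W}) is the lowest eigenvalue of (\ref{Mphi}).

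By a \emph{weight} we mean a smooth, positive, nonincreasing function $w(r)$ that is constant near $r=0$. We set $\rho(r)=\int_0^rw$.

\begin{theorem}\label{th1}
Let $w$ be a weight.

\noindent{\rm(a)} Suppose that
\begin{equation}\label{int}
\int_0^\infty e^{-2\rho(r)}\,dr<\infty .
\end{equation}
Then every background with $W\ge w$ outside a ball has finitely many independent zero modes, and
\begin{equation}\label{formula}
\ind H=(-1)^{d(d+1)/2}\deg\hat\phi .
\end{equation}
Each zero mode satisfies $\int_{|x|>r}W|\psi|^2\le Ce^{-2\rho(r)}$ for large $r$.

\noindent{\rm(b)} If (\ref{int}) fails, there is a background with $W=w$ outside a ball and $\deg\hat\phi=1$ that has no zero mode.

\noindent{\rm(c)} Let $W_\infty=\liminf_{r\to\infty}W$. If $W_\infty>0$, then $H$ has no essential spectrum in $(-W_\infty,W_\infty)$. If $W_\infty=0$ and $H$ is Fredholm, then (\ref{formula}) still holds.
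\end{theorem}

In particular, $\liminf rW>\frac12$ is sufficient for (\ref{formula}), and $rW\to\frac12$ is not. The backgrounds of Ref.~\cite{FF} have $W_\infty>0$. So do all backgrounds obeying (\ref{callias}), since $\|D\phi\|_1\ge|\phi|\,\|D\hat\phi\|_1$.

\begin{theorem}\label{th2}
Let $\phi$ be any smooth Higgs field with $|\phi|\to\phi_\infty\in(0,\infty)$. For every integer $N$ and every $\eta>0$ there is a pure gauge potential $A_j=g^{-1}\partial_jg$, with $g:\R^d\to\mathrm{Spin}(d)$ smooth, such that
\[
\limsup_{r\to\infty}\|D\hat\phi\|_1\le(2+\eta)\,\phi_\infty,
\]
$H$ is Fredholm, and $\ind H=N$.
\end{theorem}

We prove the index formula in a wider setting. Let $\gamma^1,\dots,\gamma^d,\gamma_*$ be anticommuting hermitian involutions of any finite size, and let
\begin{equation}\label{Hgen}
H=-i\gamma^j\partial_j+V(x),
\end{equation}
where $V$ is smooth, hermitian and anticommutes with $\gamma_*$. A \emph{unit mass} is a smooth hermitian involution $n(x)$, defined for $r\ge R$, that anticommutes with the $\gamma^j$ and with $\gamma_*$. We put
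\begin{equation}\label{M}
M=\tfrac12\{n,H\}=\tfrac12\{n,V\}-\tfrac i2\gamma^j\partial_jn
\end{equation}
and let $W(x)$ be the lowest eigenvalue of $M(x)$. We call $(H,n)$ \emph{admissible} if $W\ge w$ for $r\ge R$, where $w$ is a weight obeying (\ref{int}). Note that (\ref{int}) implies $\rho\to\infty$. Theorem~\ref{th1} concerns the case $n=\hat\phi$.

\section{Current of a zero mode}\label{s3}

Throughout this section $(H,n)$ is admissible. The matrices $\alpha^j=-in\gamma^j$ are hermitian, and $\hat x_j\alpha^j$ has square one. We have $nH=\alpha^j\partial_j+nV$ and $\partial_j\alpha^j=i\gamma^j\partial_jn$. Therefore
\begin{equation}\label{div}
2\,\mathrm{Re}\,(\psi^\dagger nH\psi)=\partial_j(\psi^\dagger\alpha^j\psi)+2\psi^\dagger M\psi\qquad(r\ge R).
\end{equation}
The field strength does not appear in this identity.

\begin{lemma}\label{lemJ}
If $H\psi=0$ and $w^{1/2}\psi\in L^2$, then $\psi\in L^2$, and $\int_{|x|>r}W|\psi|^2\le Ce^{-2\rho(r)}$ for $r\ge R$.
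\end{lemma}

\begin{proof}
By ellipticity $\psi$ is smooth. Define
\[
J(r)=\int_{|x|=r}\psi^\dagger\hat x_j\alpha^j\psi,\qquad
S(r)=\int_{|x|=r}|\psi|^2\ \ge\ |J(r)| .
\]
Eq.~(\ref{div}) gives
\begin{equation}\label{Jp}
-J'(r)\ \ge\ 2\int_{|x|=r}W|\psi|^2\ \ge\ 2wS\ \ge\ 2w|J| .
\end{equation}
If $J(r_0)<0$, then $S\ge|J(r_0)|$ for all $r\ge r_0$, and $\int wS$ diverges. This is excluded, so $J\ge0$. Now (\ref{Jp}) yields $J\le Ce^{-2\rho}$ and $2\int_{|x|>r}W|\psi|^2\le J(r)$, which is the stated bound. In particular
\[
\int_r^\infty wS\ \le\ C\int_r^\infty we^{-2\rho}\qquad(r\ge R).
\]
We integrate this inequality over $r$ with the positive measure $w(R)^{-1}\delta_R+d(1/w)$. The result is $\int_R^\infty S\le C\int_R^\infty e^{-2\rho}$, which is finite by (\ref{int}).
\end{proof}

Although $H$ may be gapless, Lemma~\ref{lemJ} lets us count its zero modes with an operator that has a gap.

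\begin{lemma}\label{lemT}
The operator $T=w^{-1/2}Hw^{-1/2}$ is essentially self-adjoint on $C_c^\infty$. Its closure satisfies
\begin{equation}\label{coer}
\|Tu\|\ge\|u\|
\end{equation}
for all $u$ in its domain that vanish near the ball $r\le R$. It has no essential spectrum in $(-1,1)$, and $\ker T=w^{1/2}\ker H$.
\end{lemma}

\begin{proof}
For a function $\chi$ of $\rho$, constant near zero, we have
\begin{equation}\label{comm}
[T,\chi(\rho)]=-i\chi'(\rho)\,\hat x_j\gamma^j .
\end{equation}
Suppose that $u\in L^2$ solves $Tu=\pm iu$. Then $u$ is smooth. For compactly supported $0\le\chi\le1$ the number $\langle\chi u,T\chi u\rangle$ is real, so $\|\chi u\|^2\le\sup|\chi'|\,\|u\|^2$. Since $\rho\to\infty$, we can let $\chi\to1$ with $\sup|\chi'|\to0$. Thus $u=0$, which proves essential self-adjointness. With $w=1$ this argument applies to every operator (\ref{Hgen}).

For $u\in C_c^\infty(r>R)$ we integrate (\ref{div}) with $\psi=w^{-1/2}u$. This gives $\mathrm{Re}\langle nu,Tu\rangle\ge\|u\|^2$, and (\ref{coer}) follows by approximation.

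A singular Weyl sequence for $T$ tends to zero in $L^2$ on compact sets, by ellipticity and Rellich's theorem. It can therefore be cut off so as to vanish near $r\le R$. By (\ref{coer}), its spectral value lies outside $(-1,1)$. The last assertion follows from Lemma~\ref{lemJ} and the boundedness of $w$.
\end{proof}

Thus $\ker H$ is finite dimensional. Taking for $w$ any positive constant below $W_\infty$, we also obtain the first statement of Theorem~\ref{th1}(c).

\section{Topological index}\label{s4}

We first show that admissible changes of the fields, made far enough away, do not affect the index.

\begin{lemma}\label{lemloc}
Let $(H,n)$ be admissible with data $R,w$. There is an $R_1>R$ with the following property. If $(H',n')$ is admissible with the same $R,w$, and $V'=V$ for $r\le R_1$, then $\ind H'=\ind H$.
\end{lemma}

\begin{proof}
Let $Z=\ker T$, and choose $\tau\in(0,1]$ such that $\|Tu\|\ge\tau\|u\|$ on $Z^\perp$. Let $\beta(\rho)$ vanish near $r\le R$ and rise smoothly to $\pi/2$ with slope at most $\tau/4$. Put $\chi_1=\cos\beta$ and $\chi_2=\sin\beta$, and choose $R_1$ so that $\chi_1$ is supported in $r<R_1$. Let $\mathcal E$ be the spectral subspace of $T'=w^{-1/2}H'w^{-1/2}$ for the interval $[-\tau/2,\tau/2]$. It is finite dimensional and invariant under $\gamma_*$.

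Let $u\in\mathcal E$ and $\chi_1u\perp Z$. By (\ref{coer}) and (\ref{comm}),
\[
\tau\|u\|\le\big(\|T\chi_1u\|^2+\|T'\chi_2u\|^2\big)^{1/2}
\le\|T'u\|+\tfrac\tau4\|u\|\le\tfrac{3\tau}4\|u\| ,
\]
so $u=0$.

Next let $z\in Z$ and $\chi_1z\perp\mathcal E$. We have $\|\chi_2z\|\le\|T\chi_2z\|\le\frac14\|z\|$, and hence $\|\chi_1z\|\ge\frac34\|z\|$. It follows that
\[
\tfrac{3\tau}8\|z\|\le\|T'\chi_1z\|=\|[T,\chi_1]z\|\le\tfrac\tau4\|z\|,
\]
so $z=0$.

Multiplication by $\chi_1$ followed by orthogonal projection therefore gives injections $\mathcal E\to Z$ and $Z\to\mathcal E$. Both commute with $\gamma_*$, so $\gamma_*$ has the same trace on $\mathcal E$ as on $Z$. Eigenvectors of $T'$ with nonzero eigenvalue do not contribute to this trace.
\end{proof}

We use the classical index theorem in the following form \cite{Fe,Ho,Ca,BS}. Let $\Phi_0$ be smooth and hermitian, anticommute with the $\gamma^j$ and $\gamma_*$, and equal $\lambda\,n(R\hat x)$ for large $r$, with $\lambda>0$. Then $H_0=-i\gamma^j\partial_j+\Phi_0$ is Fredholm, and its index is the winding number
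\begin{equation}\label{nu}
\nu(n)=-\Big(\frac i{2\pi}\Big)^d\frac{(d-1)!}{(2d-1)!}\int\mathrm{tr}\,(q^{-1}dq)^{2d-1}.
\end{equation}
Here $q(x,k)$ is the block of $\gamma^jk_j+\Phi_0(x)$ that maps positive to negative chirality. The integral is over the boundary of a large ball in phase space, which is oriented by $dx_1dk_1\cdots dx_ddk_d$. The number $\nu(n)$ depends only on the homotopy class of $n$ on the sphere $r=R$.

\begin{theorem}\label{th3}
If $(H,n)$ is admissible, then $\ind H=\nu(n)$.
\end{theorem}

\begin{proof}
Take $R_1$ from Lemma~\ref{lemloc}. Choose smooth functions $b\ge0$, $\chi$ and $\sigma\ge R$ of $r$ as follows:
\begin{itemize}
\item $b=0$ for $r\le R_1$, and $b=1$ for $r\ge R_1+1$;
\item $\chi=1$ for $r\le R_1+1$, and $\chi=0$ for $r\ge R_1+2$;
\item $\sigma=r$ for $R\le r\le R_1+1$, and $\sigma=R$ for $r\ge R_1+2$.
\end{itemize}
Define
\[
n'(x)=n(\sigma(r)\hat x),\qquad V'=\chi V+\lambda\,b\,n' .
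\]
For $R\le r\le R_1+1$, Eq.~(\ref{M}) gives $M'=M+\lambda b\ge w$. The point is that no derivative of $b$ occurs. For $r\ge R_1+1$, the matrix $M'-\lambda$ is bounded and independent of $\lambda$. Hence $(H',n')$ is admissible with the same $R,w$ when $\lambda$ is large, and $\ind H=\ind H'$.

Finally, $H'$ differs from an operator $H_0$ by a compactly supported potential. Such a perturbation is relatively compact, so $\ind H'=\nu(n)$.
\end{proof}

For the model (\ref{H}) with $n=\hat\phi$, the matrix $q$ is a fixed linear function of $(\Phi_0(x),k)\in\R^{2d}$. Thus $\nu(\hat\phi)$ is $\deg\hat\phi$ times a constant that depends only on $d$. To find the constant we apply Theorem~\ref{th3} to $A=0$, $\phi_a=x_a$. Here
\[
H^2=-\partial^2+r^2-\sum_kP_k .
\]
The only zero mode is $e^{-r^2/2}\Omega$, where the spinor $\Omega$ has all $P_k=1$. Reordering the matrices gives $\gamma_*=(-1)^{d(d+1)/2}P_1\cdots P_d$. This proves (\ref{formula}) and completes the proof of Theorem~\ref{th1}(a). The sign agrees with the general formula of Ref.~\cite{FF}.

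Now suppose that $W_\infty=0$ and $H$ is Fredholm. We add to $\phi$ the field $\delta\,\hat\phi$, cut off smoothly inside a large ball. For small $\delta>0$ this leaves the index unchanged, and it raises $W_\infty$ to $\delta$. Part (a) then applies, and Theorem~\ref{th1}(c) follows.

\paragraph{General Yukawa couplings.}
Let $H=-i\gamma^j(\partial_j+A_j)+\Phi$. Here $A_j$ is any antihermitian matrix function commuting with all $\gamma^k$ and $\gamma_*$, and $\Phi$ is any hermitian one anticommuting with them. Let $m_\Phi(x)$ be the lowest eigenvalue of $|\Phi(x)|$, assumed positive for $r\ge R$. For $n=\Phi|\Phi|^{-1}$ we have
\[
M=|\Phi|-\tfrac i2\gamma^jD_jn,\qquad
D_jn=-\frac1\pi\int_{\R}(\Phi+it)^{-1}(D_j\Phi)(\Phi+it)^{-1}dt .
\]
Moving $\gamma^j$ through the first resolvent gives $\|\gamma^jD_jn\|\le\|\gamma^jD_j\Phi\|/m_\Phi$ in the matrix norm. Hence
\begin{equation}
W\ \ge\ m_\Phi-\frac{\|\gamma^jD_j\Phi\|}{2m_\Phi}.
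\end{equation}
Theorem~\ref{th3} thus relaxes the usual bound $\|\gamma^jD_j\Phi\|<m_\Phi^2$ to $\|\gamma^jD_j\Phi\|<2m_\Phi^2$, both understood with a uniform margin at infinity. By Theorem~\ref{th2} the constant $2$ is optimal.

\section{Gauge field dependence above the threshold}\label{s5}

In this section we prove Theorem~\ref{th2}. By scaling we may take $\phi_\infty=1$. We first set $A=0$ and construct Higgs fields whose degree and index are independent. A gauge transformation then gives the theorem.

\subsection{A modulated superflow in two dimensions}

For $d=2$ let $Q=-i\gamma^1\Gamma^1\Gamma^2$. The matrices $(\sigma_1,\sigma_2,\sigma_3)=(Q\Gamma^1,Q\Gamma^2,Q\gamma^1)$ obey the Pauli algebra and commute with $\gamma_*$, and $Q\gamma^2=i\gamma_*$. On spinors of positive chirality $QH$ is therefore
\begin{equation}
L[\Delta]=\begin{pmatrix}\partial_2-i\partial_1&\bar\Delta\\ \Delta&\partial_2+i\partial_1\end{pmatrix},
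\qquad\Delta=\phi_1+i\phi_2 .
\end{equation}
For bounded $\Delta$ we regard $L[\Delta]$ as a map from the Sobolev space $\mathcal H^1$ to $L^2$. It is Fredholm exactly when $H$ is, and the indices agree.

Fix a smooth function $0\le b(r)\le1$ that vanishes near zero and equals one for $r\ge1$. Put $\zeta_l=b(r)e^{il\theta}$ in polar coordinates. By Theorem~\ref{th1}, $L[\zeta_l]$ is Fredholm with index $-l$.

A uniform flow $\Delta=e^{2iax_1}$ with $a>1$ has two Dirac nodes \cite{Pa}. We couple them by a weak ripple in the phase. A dislocation of the ripple then acts as a vortex for the nodal fermions, although $\Delta$ itself has no vortex.

\begin{lemma}\label{lemripple}
Fix $a>1$ and $l\in\mathbb Z$, and put $p=\sqrt{a^2-1}$ and $s=p/a$. Define
\begin{equation}\label{ripple}
\Delta_\epsilon=e^{i(2ax_1+\epsilon u)},\qquad
u=\frac2s\,\mathrm{Im}\big(\zeta_l(y)e^{-2ipx_1}\big),\qquad
y=\Big(\frac{\epsilon x_1}s,\ \epsilon x_2\Big).
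\end{equation}
For small $\epsilon>0$, the operator $L[\Delta_\epsilon]$ is Fredholm with index $-l$.
\end{lemma}

\begin{proof}
Error terms refer to the operator norm on $L^2$, with $a$ and $l$ fixed. We use a standard fact about block operators. If $K_{22}$ is invertible, then $K$ is Fredholm if and only if its Schur complement $K_{11}-K_{12}K_{22}^{-1}K_{21}$ is, and the indices agree.

We first remove the uniform flow from the phase:
\[
K=e^{iax_1\sigma_3}L[\Delta_\epsilon]e^{-iax_1\sigma_3}=K_0+\epsilon u\sigma_2+O(\epsilon^2).
\]
The operator $K_0$ has the normal symbol $ik_2+k_1\sigma_3+\sigma_1-a$, with eigenvalues
\[
\lambda_\pm(k)=ik_2\pm\sqrt{1+k_1^2}-a .
\]
We have $|\lambda_-|\ge1+a$. Also $|\lambda_+|$ is at least a positive constant times the distance from $k$ to the nodes $(\pm p,0)$. A unit eigenvector for $\lambda_+$ is $\xi(k_1)=(\cos\frac\vartheta2,\sin\frac\vartheta2)^T$, where $\cot\vartheta=k_1$ and $0<\vartheta<\pi$. The vectors $\xi_\pm=\xi(\pm p)$ satisfy
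\begin{equation}\label{elements}
\xi_\pm^\dagger\sigma_2\xi_\pm=0,\qquad\xi_-^\dagger\sigma_2\xi_+=is .
\end{equation}

Let $\kappa$ be the momentum conjugate to $y$, and let $E$ be the projection onto $|\kappa|\le\Lambda=\epsilon^{-1/3}$. For $f=(f_+,f_-)^T$ in the range of $E$ put
\[
(I_0f)(x)=\epsilon s^{-1/2}\sum_\pm e^{\pm ipx_1}f_\pm(y)\,\xi_\pm .
\]
The two terms carry the momenta $k=(\pm p+\epsilon\kappa_1/s,\ \epsilon\kappa_2)$. These sets are disjoint for small $\epsilon$, so $I_0$ is an isometry. Replacing $\xi_\pm$ by $\xi(k_1)$ in each Fourier component gives another isometry $I=I_0+O(\epsilon\Lambda)$.

The projection $II^\dagger$ commutes with $K_0$. On its complement $K_0$ has an inverse of norm $O(1/(\epsilon\Lambda))$. Since $K-K_0=O(\epsilon)$ and $\Lambda\to\infty$, the same holds for the corresponding block $K_{22}$. The off-diagonal blocks of $K$ are $O(\epsilon)$. Hence the Schur complement of $K$ is $I^\dagger KI+O(\epsilon/\Lambda)$.

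Expanding $\lambda_+$ at the nodes, we get
\[
I^\dagger K_0I=\epsilon\,(i\kappa_2+\kappa_1\sigma_3)+O(\epsilon^2\Lambda^2).
\]
By (\ref{elements}),
\[
I_0^\dagger u\sigma_2I_0=E\begin{pmatrix}0&\bar v\\ v&0\end{pmatrix}E,\qquad
v=is\,u\,e^{2ipx_1}=\zeta_l-\bar\zeta_l\,e^{i\omega y_1},\qquad\omega=\frac{4ps}\epsilon .
\]
The oscillating term is small. Indeed, with $\partial=\partial/\partial y_1$,
\[
i\omega\,\bar\zeta_le^{i\omega y_1}=[\partial,\bar\zeta_le^{i\omega y_1}]-(\partial\bar\zeta_l)e^{i\omega y_1},
\]
so that $E\bar\zeta_le^{i\omega y_1}E=O(\epsilon\Lambda)$. Altogether, the Schur complement of $\epsilon^{-1}K$ is
\[
EL[\zeta_l]E+O(\epsilon^{1/3}),
\]
where $L[\zeta_l]$ acts in the variable $y$.

On the range of $1-E$ the derivative part of $L[\zeta_l]$ has an inverse of norm $1/\Lambda$. Hence the Schur complement of $L[\zeta_l]$ with respect to $E$ is also $EL[\zeta_l]E+O(\epsilon^{1/3})$. There is therefore an operator $Y=O(\epsilon^{1/3})$ such that $\epsilon^{-1}K$ and $L[\zeta_l]+EYE$ have the same Schur complement. Since $L[\zeta_l]$ is a fixed Fredholm operator, $L[\zeta_l]+EYE$ is Fredholm with index $-l$ for small $\epsilon$.
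\end{proof}

\subsection{Adding vorticity}

Let $\Delta$ be bounded, with $L[\Delta]$ Fredholm. We show that for every integer $m$ the operator $L[\zeta_m\Delta]$ is Fredholm and
\begin{equation}\label{add}
\ind L[\zeta_m\Delta]=\ind L[\Delta]-m .
\end{equation}

Let $G=L[1]^{-1}$, and let $G'$ be the Moore-Penrose inverse of $L[\zeta_m]$. The operators $G$, $G'$ and their $L^2$ adjoints map $L^2$ to $\mathcal H^1$. They therefore become compact on $L^2$ when multiplied, on either side, by a bounded function vanishing at infinity. Write $\simeq$ for equality up to compact operators on $L^2$, and put $U=\mathrm{diag}(1,e^{im\theta})$.

The difference $L[\zeta_m]\,bU-bU\,L[1]$ is a bounded function vanishing at infinity. Thus $L[\zeta_m]\,bUG\simeq bU$. Applying $G'$ gives $UG\simeq G'U$. With the matrix function $B=L[\Delta]-L[1]$ we have $L[\zeta_m\Delta]=L[\zeta_m]+bUBU^\dagger$. Hence
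\[
L[\zeta_m\Delta]\,G'\simeq1+UBGU^\dagger=U\,L[\Delta]\,G\,U^\dagger .
\]
Since $G':L^2\to\mathcal H^1$ has index $m$, this proves (\ref{add}).

Now put $\varphi=\zeta_m\Delta_\epsilon$, with $1<a<1+\eta/2$ and $\epsilon$ small. The phase of $\Delta_\epsilon$ is single valued, and its gradient has length $2a+O(\epsilon)$. So $\varphi$ is a planar Higgs field with bounded gradient and $|\varphi|\le1$, and
\begin{equation}\label{planar}
|\varphi|=1\ \ (r\ge1),\qquad\deg\varphi=m,\qquad\limsup_{r\to\infty}\|\partial\varphi\|_1\le2+\eta .
\end{equation}
Its BdGH is Fredholm with index $-m-l$, where $l$ is arbitrary.

\subsection{Higher dimensions}

For $d\ge3$ write $x=(x',x'')\in\R^2\times\R^{d-2}$. Given a large length $\ell$, put
\[
(c_0,\mu_0)=\Big(1,\ \frac{x''}{\sqrt{\ell^2+|x''|^2}}\Big),\qquad
(c_1,\mu_1)=\frac{\big(\sqrt{\ell^2+|x'|^2},\ x''\big)}{\sqrt{\ell^2+|x|^2}} .
\]
Let $(c_t,\mu_t)$, $0\le t\le1$, be the linear interpolation. Let $H_t$ be the BdGH with $A=0$ and Higgs field $\phi^{(t)}=(c_t\varphi(x'),\mu_t)$. The gradients of $c_t$ and $\mu_t$ are $O(1/\ell)$, and
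\begin{equation}\label{cmu}
0\le1-c_t\le1-c_1^2=|\mu_1|^2\le|\mu_t| .
\end{equation}

Split $H_t=H_t'+H_t''$, where $H'_t$ contains the terms with $j,a\le2$. Then $\{H_t',H_t''\}=O(1/\ell)$ and $(H_t'')^2\ge|\mu_t|^2-O(1/\ell)$. For $\psi\in C_c^\infty$ this gives
\begin{equation}\label{split}
\|H_t'\psi\|^2+\big\||\mu_t|\psi\big\|^2\le\|H_t\psi\|^2+C\ell^{-1}\|\psi\|^2 .
\end{equation}
Since the planar operator is Fredholm, there are $C_0$ and $R_0$, independent of $\ell$, such that
\[
\|\psi\|\le C_0\big(\|H_0'\psi\|+\|\psi\|_{L^2(|x'|\le R_0)}\big).
\]
Outside a large ball we have $|\mu_t|\ge\frac12$ wherever $|x'|\le R_0$. For $\psi$ supported outside that ball, (\ref{cmu}) therefore yields
\[
\|\psi\|\le C_0\big(\|H_t'\psi\|+3\big\||\mu_t|\psi\big\|\big).
\]
For large $\ell$, this and (\ref{split}) give $\|H_t\psi\|\ge c\|\psi\|$ with $c>0$. By the Weyl sequence argument of Lemma~\ref{lemT}, every $H_t$ is Fredholm. The family is norm continuous, so its index is constant.

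At $t=0$ the two parts anticommute and the variables separate. The kernel is the tensor product of the planar kernel and the kernel of the $(d-2)$ dimensional BdGH with Higgs field $\mu_0$. The latter has index $\pm1$. This follows from Theorem~\ref{th1} if $d\ge4$, and from the kink solution \cite{JRe} if $d=3$. Hence $\ind H_1=\pm(m+l)$, with a sign that depends only on $d$.

The fields $\phi^{(t)}$ have no zeros outside the unit ball, so $\deg\hat\phi^{(1)}=\deg\hat\phi^{(0)}=m$. As $r\to\infty$, the gradients of $c_1$ and $\mu_1$ tend to zero, and so does $c_1$ if $x'$ stays bounded. With (\ref{planar}) this gives
\begin{equation}\label{phi1}
|\phi^{(1)}|^2=1-c_1^2(1-|\varphi|^2)\to1,\qquad
\limsup_{r\to\infty}\|\partial\hat\phi^{(1)}\|_1\le2+\eta .
\end{equation}

\subsection{The gauge transformation}

Let $\phi$ and $N$ be as in Theorem~\ref{th2}. Take $m=\deg\hat\phi$, and choose $l$ so that the field $\phi^{(1)}$ has index $N$. For $d=2$ we set $\phi^{(1)}=\varphi$.

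By Hopf's theorem there is a smooth homotopy $n_t$ of unit vector fields from $\hat\phi$ to $\hat\phi^{(1)}$ outside a ball. The solution of
\[
\partial_tg_t=\tfrac12(\partial_tn_t)\,n_t\,g_t,\qquad g_0=1,
\]
lies in $\mathrm{Spin}(d)$ and satisfies $g_t\hat\phi g_t^{-1}=n_t$. We let $t$ rise from $0$ to $1$ as a function of $r$ across a shell. This gives a smooth $g$ on $\R^d$ with $g\hat\phi g^{-1}=\hat\phi^{(1)}$ for large $r$.

Put $A_j=g^{-1}\partial_jg$. Then $\|D\hat\phi\|_1=\|\partial\hat\phi^{(1)}\|_1$ for large $r$, which obeys the bound (\ref{phi1}). Moreover $gHg^{-1}$ is the BdGH with no gauge field and with Higgs field $g\phi g^{-1}$. The difference $g\phi g^{-1}-\phi^{(1)}$ tends to zero at infinity, so it is a relatively compact perturbation. Hence $H$ is Fredholm with index $N$, and Theorem~\ref{th2} is proved.

\section{Configurations saturating the bounds}\label{s6}

\subsection{Uniform backgrounds}

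Let $\phi=\phi_\infty\Gamma^d$ and $A_j=\frac12\sum_{a<d}B_{ja}\Gamma^a\Gamma^d$, where $B$ is any constant real matrix. Then $D_j\hat\phi_a=B_{ja}$. At zero momentum the Hamiltonian is $M\Gamma^d$. Its square is $M^2$, which has the eigenvalue $W^2$. Together with Theorem~\ref{th1}(c), this shows that the spectral gap is exactly $W$ whenever $W\ge0$. The trace norm in (\ref{W}) is thus the correct measure of $D\hat\phi$ in every direction of matrix space.

\subsection{Vortices and monopoles}

Consider smooth fields of the form
\[
\phi_a=h(r)\frac{x_a}r,\qquad A_{abj}=-(1-k(r))\frac{\delta_{ja}x_b-\delta_{jb}x_a}{r^2},
\]
with $h>0$ and $k\ge0$ for large $r$. For $d=2$ and $d=3$ this is the ansatz of the Nielsen-Olesen vortex and of the 't~Hooft-Polyakov monopole. We do not impose the field equations. One finds $D_j\hat\phi_a=k(\delta_{ja}-\hat x_j\hat x_a)/r$, so that
\[
W=h-\frac{(d-1)k}{2r}.
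\]

The spinor $\Omega$ of Sect.~\ref{s4} obeys $-i\gamma^j\Omega=\Gamma^j\Omega$. Hence $F(r)\Omega$ solves $H\psi=0$ if
\[
F'+\Big(h+\frac{(d-1)(1-k)}{2r}\Big)F=0 .
\]
This is the familiar spherical solution \cite{JRe,JRo,FF}. For large $r$ its radial density is
\begin{equation}
r^{d-1}F^2=C\exp\Big(-2\int^rW\Big).
\end{equation}
The decay rate in Theorem~\ref{th1}(a) is therefore attained. When $W=w$, this solution is normalizable exactly if (\ref{int}) holds.

\subsection{A hedgehog without zero modes}

It remains to prove Theorem~\ref{th1}(b), for which we must exclude all other solutions as well. Suppose that (\ref{int}) fails. Take $A=0$ and $\phi_a=\partial_af$, where $f$ is smooth and radial, with $f'=w+(d-1)/(2r)$ for $r\ge1$. Then $\deg\hat\phi=1$, and for $r\ge1$
\begin{equation}\label{ef}
W=w,\qquad e^{-2f}=Cr^{1-d}e^{-2\rho}.
\end{equation}

Following Witten \cite{Wi}, we identify spinors with differential forms, so that $(\Gamma^j-i\gamma^j)/2$ acts as $dx^j\wedge$. Then $H=d_f+d_f^\dagger$ with $d_f=e^{-f}d\,e^f$. As $\phi$ is bounded, the domain of $H$ is $\mathcal H^1$, and there $\|H\psi\|^2=\|d_f\psi\|^2+\|d_f^\dagger\psi\|^2$. It thus suffices to consider square integrable $p$-forms with $d_f\psi=d_f^\dagger\psi=0$.

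If $p=0$, then $\psi$ is a multiple of $e^{-f}$. By (\ref{ef}) this function is not in $L^2$, so $\psi=0$.

If $p\ge1$, the form $\omega=e^f\psi$ is closed. The Poincar\'e lemma gives $\psi=d_f\beta$, where
\[
\beta(x)=e^{-f(x)}\int_0^1t^{p-1}\iota_x\omega(tx)\,dt .
\]
We claim that $\int|\omega(tx)|^2e^{-2f(x)}dx\le C/t$. In the region $r\le1/t$ this follows from (\ref{ef}), because $\omega$ is bounded on the unit ball. In the region $r\ge1/t$ it follows from $e^{-2f(x)}\le t^{d-1}e^{-2f(tx)}$ and a change of variables. Since $t^{-1/2}$ is integrable, Minkowski's inequality gives $\beta/r\in L^2$.

Let $\chi_\ell$ be compactly supported cutoffs, equal to one for $r\le\ell$, with $|d\chi_\ell|\le C/r$. Using $d_f^\dagger\psi=0$ we obtain
\[
\langle\psi,\chi_\ell\psi\rangle=-\langle\psi,d\chi_\ell\wedge\beta\rangle\to0\qquad(\ell\to\infty).
\]
Hence $\psi=0$. This completes the proof of Theorem~\ref{th1}.

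\section{Summary and Discussion}\label{s7}

We have found the range in which the Higgs field determines the index of the BdGH. For $|\phi|\to\phi_\infty>0$ the answer depends on the single number $c=\limsup\|D\hat\phi\|_1/\phi_\infty$. If $c<2$, the BdGH is Fredholm and its index is the signed degree. If $c=2$ it may be gapless, but the formula holds whenever it is Fredholm. Once values above $2$ are allowed, every integer occurs as a Fredholm index for every Higgs field, even at zero field strength. When the local gap tends to zero, the exact criterion is (\ref{int}).

These conditions are optimal for classes of backgrounds defined by a bound on $W$. They are not necessary for an individual background, as the case $l=0$ of Lemma~\ref{lemripple} shows. The examples of Sect.~\ref{s5} also show that the index can depend on the size of the Yukawa coupling. Multiplying $\phi$ by any constant larger than $1+\eta/2$ returns the index from $N$ to the value (\ref{formula}).

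Part of the result survives when chiral symmetry is broken. Let $\mathcal C$ be the antiunitary particle-hole operator, which commutes with the $\gamma^j$ and anticommutes with the $\Gamma^a$. Add to (\ref{H}) a smooth hermitian potential that anticommutes with $\mathcal C$ and, outside a ball, with $\hat\phi$. The matrix $M$ is unchanged, and Sect.~\ref{s3} makes no use of $\gamma_*$. In Lemma~\ref{lemloc} and in the last step of Theorem~\ref{th3}, $\mathcal C$ pairs opposite eigenvalues, so the number of zero modes is preserved modulo two. Under the hypothesis of Theorem~\ref{th1}(a), this number therefore has the parity of $\deg\hat\phi$. In two dimensions the chemical potential term $i\mu(x)\Gamma^1\Gamma^2$ is of this type. The known $\mathbb Z_2$ rule for vortices \cite{TK,Z2} thus holds for every smooth $\mu(x)$, however large, and for every superflow that stays uniformly below the threshold far from the defects.

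\end{document}
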